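\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,url,hyperref,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\p}{\mathsf{p}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\B}{\mathcal{B}}

\title{\textbf{Recontamination saves neither searchers nor rounds\\ in the mixed search game}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the mixed search game, searchers are placed on vertices, removed from them, or slid along edges in order to capture an agile fugitive. Mescoff, Paul and Thilikos proved that, if the fugitive is visible, forbidding recontamination does not increase the number of searchers. We prove that it does not increase the number of rounds either: if $k$ searchers can win in $t$ rounds, then they can win monotonically in $t$ rounds. More generally, charge $\alpha$ for a placement, $\beta$ for a removal and $\gamma$ for a slide. We show that the number of searchers and the total price can always be preserved together if and only if $\alpha+\beta\leq 2\gamma$. The positive part also holds when the fugitive may be seen only a limited number of times. Finally, we give an exact min-max theorem for loose tree-decompositions of bounded width and bounded depth, whose obstructions we call \emph{graded tight brambles}. It has a counterpart for ordinary tree-decompositions.
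\end{abstract}

\section{Introduction}

In a \emph{search game}, a team of searchers tries to capture a fugitive that runs through the unguarded part of a graph. The subject goes back to Parsons~\cite{Parsons}. In \emph{node search}, a round consists of placing a searcher on a vertex or removing one. In \emph{mixed search}, a searcher may also slide along an edge. The fugitive may be visible or invisible. Between these two cases lies the model of Fomin, Fraigniaud and Nisse~\cite{FFN}, where it is revealed only when the searchers make a \emph{query}.

A strategy is \emph{monotone} if the part of the graph available to the fugitive never grows. Monotone strategies are short and correspond to graph decompositions, so one wants to know whether anything is lost by using only them. For the number of searchers, often nothing is lost. This was proved by LaPaugh~\cite{LaPaugh} for edge search, by Bienstock and Seymour~\cite{BS} for mixed search against an invisible fugitive, by Seymour and Thomas~\cite{ST} for node search against a visible fugitive, and by Mazoit and Nisse~\cite{MN} for node search with limited queries. Mescoff, Paul and Thilikos~\cite{MPT} proved it for mixed search against a visible fugitive. They also showed that the search number equals the minimum width of a \emph{loose tree-decomposition}, the maximum order of a \emph{tight bramble}, and the Cartesian tree product number, or \emph{largeur d'arborescence}~\cite{CdV}.

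These theorems do not control the duration of the search, and for some other objectives recontamination does help~\cite{BBN,Der}. The closest result on duration is due to Adler and Fluck~\cite{AF} (see also~\cite{AFSS}). They proved that node search against a visible fugitive stays monotone when both the number of searchers and the number of placements are bounded. Slides bring a new difficulty. A searcher that slides away from a vertex it was guarding does, in one round, the work of a removal and a placement. A monotone strategy may need two rounds to imitate this, and must then recover the lost round in every branch of the game.

\paragraph{Our results.}
We prove that the lost rounds can always be recovered. Every winning mixed search strategy can be made monotone without increasing the number of searchers, rounds, slides or queries, all at once (Theorem~\ref{th_main} and Corollary~\ref{cor_rounds}). This contains the monotonicity theorems of~\cite{MPT}, \cite{MN} and~\cite{AF}. We then determine all the ways of pricing the three kinds of moves for which the visible game is monotone. They are exactly those in which a removal and a placement together cost at most two slides (Theorem~\ref{th_price}). Counting rounds lies on the boundary of this range.

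We also give a version of the five-part equivalence of~\cite{MPT} in which the number of placements and slides is bounded (Theorem~\ref{th_minmax}). The same proof gives a min-max theorem for the tree-decompositions of bounded width and depth studied in~\cite{AF,AFSS} (Corollary~\ref{cor_node}), for which we know of no earlier bramble-like obstruction.

The proof passes through a relaxed game in the spirit of the crusades of~\cite{BS}. We make relaxed strategies monotone from the root downwards, as in~\cite{MN,AF}, by rerouting along disjoint paths, as in Bellenbaum and Diestel~\cite{BD}. The main new ingredient is an averaging argument that eliminates recontaminating slides (Lemma~\ref{lem_relax}). The only external result used in the proofs is Menger's theorem.

\section{Preliminaries}

\subsection{Basic concepts}

Graphs are finite, simple and non-empty. For $X\subseteq V(G)$, we let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. We write $X+y$ and $X-y$ for $X\cup\{y\}$ and $X\setminus\{y\}$, and identify components with their vertex sets. In a rooted forest, every node is an ancestor of itself, and the \emph{height} is the largest number of nodes on a root-to-leaf path.

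\subsection{Loose tree-decompositions of bounded depth}

\begin{definition}[\cite{MPT}]
A \emph{loose tree-decomposition} of $G$ is a tree $T$ with \emph{bags} $\chi(t)\subseteq V(G)$, $t\in V(T)$, such that:
\begin{enumerate}
\item[\emph{(L1)}] for each vertex $v$, its \emph{trace} $\{t\mid v\in\chi(t)\}$ is non-empty and connected in $T$;
\item[\emph{(L2)}] for each edge $uv$, the traces of $u$ and $v$ intersect, or else they are joined by an edge of $T$, at which we say that $uv$ is \emph{marginal};
\item[\emph{(L3)}] at most one edge of $G$ is marginal at each edge of $T$.
\end{enumerate}
\end{definition}

The \emph{width} is the size of a largest bag. We take $T$ to be rooted and, following~\cite{AF}, define the \emph{depth} as the largest size of the union of the bags on a root-to-leaf path. A tree-decomposition is a loose tree-decomposition without marginal edges.

Let $F$ be a rooted forest and $c\colon V(F)\to\{1,\dots,k\}$ a colouring. The graph $F^c$ has vertex set $V(F)$, and a vertex $v$ is adjacent to a proper ancestor $u$ if no vertex strictly between them has colour $c(u)$. This is a variant of the pebble forest covers of~\cite{ADW}, and it takes over the role of the Cartesian product in~\cite{MPT}. Indeed, $F^c$ arises from $F\Box K_k$ by contracting the edge $(v,i)(v',i)$ whenever $v'$ is the parent of $v$ and $i\neq c(v)$, and then deleting the vertices containing $(v,i)$ for $v$ a root and $i\neq c(v)$.

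\subsection{Graded tight brambles}

Two vertex sets \emph{touch} if they intersect or are joined by an edge. They \emph{tightly touch} if they intersect or are joined by at least two edges.

\begin{definition}
A \emph{graded tight $k$-bramble} is a family $\B$ of non-empty connected vertex sets, with \emph{grades} $h(B)\in\{1,2,\dots\}\cup\{\infty\}$, that has the following property. For every $B\in\B$ with $h(B)\geq2$ and every $X\subseteq V(G)$ with $|X|\leq k$ and $|X\cap B|=1$, some $B'\in\B$ is disjoint from $X$, tightly touches $B$, and satisfies $h(B')\geq h(B)-1$. Its \emph{height} is its largest grade. Replacing ``tightly touches'' by ``touches'' defines a \emph{graded $k$-bramble}.
\end{definition}

The members of a tight bramble of~\cite{MPT} tightly touch pairwise. If its order exceeds $k$, that is, if no $k$ vertices meet all its members, then it is a graded tight $k$-bramble with all grades $\infty$. When $k\geq |V(G)|$, graded brambles resemble the shelters that obstruct treedepth~\cite{GHT}.

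\subsection{Mixed search games}\label{sec_game}

A \emph{state} is a pair $(S,R)$ of disjoint vertex sets with $N(R)\subseteq S$. The \emph{position} $S$ is the set of occupied vertices, and the \emph{territory} $R$ is the set of vertices where the fugitive may be. The game starts at $(\emptyset,V(G))$. A \emph{move} changes $S$ to $S'$ in one of three ways:
\begin{itemize}
\item a \emph{placement} at $y\notin S$, with $S'=S+y$;
\item a \emph{removal} from $x\in S$, with $S'=S-x$;
\item a \emph{slide} $x\to y$, where $x\in S$, $y\notin S$ and $xy\in E(G)$, with $S'=S-x+y$.
\end{itemize}
The new territory consists of the vertices outside $S'$ that can be reached from $R$ by a path avoiding $S\cap S'$ and, in the case of a slide, the edge $xy$. Each move takes one \emph{round}. Between moves, if $R\neq\emptyset$, the searchers may make a \emph{query}. The fugitive then names a component of $G[R]$, which becomes the territory. A \emph{visible} fugitive can be queried without limit, and an invisible one not at all.

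A \emph{winning strategy} is a finite rooted tree labelled by states, in which the root is labelled $(\emptyset,V(G))$ and all leaves have empty territory. Each other node either makes a move and has one child, or makes a query and has one child per answer. Its \emph{plays} are its root-to-leaf paths, and its \emph{cost} is the largest size of a position. It is \emph{monotone} if the territory never gains a vertex. A slide $x\to y$ is \emph{dirty} if $x$ has a neighbour in $R-y$. Thus a strategy is monotone if and only if it makes no dirty slide and no removal from $N(R)$.

In~\cite{MPT} the fugitive resides on edges. Without isolated vertices this makes no difference, as the edges available to it are those with an end in the territory. (We take it that, during a slide $x\to y$, a fugitive on $xy$ can leave only through $y$. This is needed for one searcher to suffice on a tree, as stated in~\cite{MPT}.) Monotonicity there means that the fugitive never enters a cleared edge. That condition follows from ours, and it excludes dirty slides. Our negative result assumes only the absence of dirty slides, so all our results hold for both notions.

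For a downward path $\pi$ in a strategy, let $\p(\pi)$, $\rr(\pi)$, $\s(\pi)$ and $\q(\pi)$ count its placements, removals, slides and queries. Placements and slides are called \emph{arrivals}. The \emph{weight} of $\pi$ is $\w(\pi)=2\p(\pi)+\s(\pi)$. We say that $\pi'$ is \emph{dominated} by $\pi$ if
\[
\q(\pi')\leq\q(\pi),\qquad \s(\pi')\leq\s(\pi),\qquad \w(\pi')\leq\w(\pi).
\]
In that case $\pi'$ also has no more arrivals than $\pi$, since $2(\p+\s)=\w+\s$. Given \emph{prices} $\alpha,\beta,\gamma\geq0$, the \emph{price} of a strategy is the maximum of $\alpha\p+\beta\rr+\gamma\s$ over its plays.

\section{Monotonicity of the mixed search game with bounded resources}

We now state the three main results.

\begin{theorem}\label{th_main}
Let $\sigma$ be a winning strategy of cost at most $k$ on a graph $G$. Then there is a monotone winning strategy of cost at most $k$ each of whose plays $\pi'$ is dominated by a play of $\sigma$ and satisfies $\rr(\pi')=\max\{0,\p(\pi')-k\}$.
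\end{theorem}

\begin{theorem}\label{th_price}
Let $\alpha,\beta,\gamma\geq 0$ be prices.
\begin{enumerate}
\item If $\alpha+\beta\leq2\gamma$, then every winning strategy can be replaced by a monotone one without increasing the cost, the price, or the maximum number of queries in a play.
\item If $\alpha+\beta>2\gamma$, then on some graph there is a winning strategy of cost $3$ whose price is smaller than that of every monotone winning strategy of cost at most $3$, even against a visible fugitive.
\end{enumerate}
\end{theorem}

The case $\alpha=\beta=\gamma=0$ gives the monotonicity theorem of~\cite{MPT}. The case $\alpha=\beta=\gamma=1$ gives the following.

\begin{corollary}\label{cor_rounds}
Let $q\in\{0,1,\dots\}\cup\{\infty\}$. If $k$ searchers can win with at most $t$ rounds and $q$ queries, then they can do so monotonically.
\end{corollary}

\begin{theorem}\label{th_minmax}
For a graph $G$ and integers $k,d\geq1$, the following are equivalent:
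\begin{enumerate}
\item $G$ has a loose tree-decomposition of width at most $k$ and depth at most $d$;
\item $G$ is a subgraph of $F^c$ for a rooted forest $F$ of height at most $d$ and a colouring $c$ with $k$ colours;
\item every graded tight $k$-bramble of $G$ has height at most $d$;
\item $k$ searchers can capture a visible fugitive with at most $d$ arrivals;
\item $k$ searchers can monotonically capture a visible fugitive with at most $d$ arrivals.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem_relax} turns an arbitrary strategy into a strategy for a relaxed game, and Lemma~\ref{lem_simulate} makes the latter monotone. Together they give Theorem~\ref{th_main}. Theorem~\ref{th_price} is proved in Section~\ref{sec_threshold} and Theorem~\ref{th_minmax} in Section~\ref{sec_minmax}.

\subsection{Relaxed strategies derived from arbitrary strategies}

Fix $G$ and $k$. A set $X\subseteq V(G)$ is \emph{admissible} if $|N(X)|\leq k$. The \emph{relaxed game} records only an admissible territory $X$, and allows four actions:
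\begin{itemize}
\item a \emph{retreat}, which replaces $X$ by any admissible superset;
\item a \emph{placement} at $y\in X$, allowed if $|N(X)|<k$, which replaces $X$ by $X-y$;
\item a \emph{slide} $x\to y$, allowed if $x\notin X$ and $y$ is the only neighbour of $x$ in $X$, which replaces $X$ by $X-y$;
\item a \emph{query}, allowed if $X\neq\emptyset$, which replaces $X$ by a component of $G[X]$ chosen by the fugitive.
\end{itemize}
Each action yields an admissible set. A \emph{relaxed strategy from $X$} is a finite tree of such actions, with $X$ at the root and $\emptyset$ at every leaf. Plays, weights and domination are defined as before. Retreats are free, but there are no dirty slides.

\begin{lemma}\label{lem_relax}
For every winning strategy $\sigma$ of cost at most $k$, there is a relaxed strategy from $V(G)$ each of whose plays is dominated by a play of $\sigma$.
\end{lemma}

\begin{proof}
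For a node $t$ of $\sigma$ and an admissible set $X$, define the \emph{excess} $\ex_t(X)$ as the least integer $e$ for which some relaxed strategy from $X$ has the following property: for each of its plays $\pi'$, there is a path $\pi$ from $t$ down to a leaf of $\sigma$ with
\[
\q(\pi')\leq\q(\pi),\qquad\s(\pi')\leq\s(\pi),\qquad\w(\pi')\leq\w(\pi)+e .
\]
Such integers are bounded below, and we set $\ex_t(X)=\infty$ if there is none. Since retreats are free,
\begin{equation}\label{eq_mono}
\ex_t(X)\leq\ex_t(Y)\quad\text{for admissible sets }X\subseteq Y.
\end{equation}
We must show that $\ex_t(V(G))\leq0$ at the root.

A state $(U,Y)$ \emph{covers} a state $(S,R)$ if $R\subseteq Y$ and $S\subseteq U\cup Y$. For a node $t$ with state $(S,R)$, a \emph{certificate} is a state $(U,Y)$ covering $(S,R)$ such that $Y$ is admissible and
\begin{equation}\label{eq_cert}
\ex_t(R)+\ex_t(Y)\leq 2(|S|-|U|).
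\end{equation}
In words, the average of the two excesses is paid for by the searchers saved in retreating to $Y$. If a certificate has $|U|>|S|$, then $\ex_t(R)<0$ by~\eqref{eq_mono}, and $(S,R)$ is itself a certificate. So whenever a certificate exists, we may choose it with $|U|\leq|S|\leq k$.

\begin{claim}
Every node of $\sigma$ has a certificate.
\end{claim}

At the root, the claim gives $2\,\ex_t(V(G))\leq0$, as required. We prove it from the leaves upwards. At a leaf, $(S,\emptyset)$ is a certificate.

\medskip\noindent\emph{Query nodes.}
Let $t$ have children $t_1,\dots,t_m$ with states $(S,C_i)$, numbered so that $e_0=\ex_{t_1}(C_1)$ is the largest of the numbers $\ex_{t_i}(C_i)$. Making a query shows that $\ex_t(R)\leq e_0$. Let $(U',Y')$ be a certificate for $t_1$ with $|U'|\leq k$, and let $e_1=\ex_{t_1}(Y')$. By~\eqref{eq_mono}, $e_1\geq e_0$. Put
\[
U=U'\setminus R,\qquad Y=Y'\cup R,\qquad g=|U'\cap R|.
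\]
As $N(R)\subseteq S\subseteq U'\cup Y'$, the pair $(U,Y)$ is a state covering $(S,R)$, and $Y$ is admissible.

Starting from $Y$, make a placement at each vertex of $U'\cap R$ in turn. This is allowed, because before each placement the neighbourhood of the territory is a proper subset of $U'$. Then make a query. The answer is a component of $G-U'$. It is therefore either contained in $Y'$ or disjoint from $Y'$, and in the second case it is a connected subset of $R$ and lies in some $C_i$. Retreat to $Y'$ or to $C_i$ accordingly. This shows that $\ex_t(Y)\leq2g+e_1$, and hence
\[
\ex_t(R)+\ex_t(Y)\leq e_0+e_1+2g\leq2(|S|-|U'|+g)=2(|S|-|U|).
\]

\noindent\emph{Move nodes.}
Let $t'$ be the child of $t$, with state $(S',R')$. Let $x$ be the vertex vacated by the move and $y$ the vertex entered, when they exist. Then
\begin{equation}\label{eq_move}
R\subseteq R'+y\qquad\text{and}\qquad S\cup R\subseteq(S'\cup R')+x,
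\end{equation}
where a vertex that does not exist is omitted. For any state $(U',Y')$ covering $(S',R')$ with $|U'|\leq k$, define $(U,Y)$ by the following table.
\[
\begin{array}{c|l|l|l|l|r|r|r}
&\text{move}&\text{case}&U&Y&\Delta&\Lambda&\Delta_0\\\hline
1&\text{removal}&&U'\cup(\{x\}\setminus Y')&Y'&0&0&0\\
2&\text{placement}&y\notin R\cap U'&U'&Y'&-2&-1&0\\
3&\text{placement}&y\in R\cap U'&U'-y&Y'+y&0&0&0\\
4&\text{slide}&y\notin R&U'\cup(\{x\}\setminus Y')&Y'&-1&-1&-1\\
5&\text{slide}&y\in R\setminus U'&U'&Y'&-1&0&1\\
6&\text{slide}&y\in R\cap U',\ x\in U'\cup Y'&U'-y&Y'+y&1&1&1\\
7&\text{slide}&y\in R\cap U',\ x\notin U'\cup Y'&U'-y+x&Y'+y&0&0&0
\end{array}
\]
In each row, $(U,Y)$ is a state covering $(S,R)$ and $Y$ is admissible. This follows from~\eqref{eq_move} and three remarks. If $y\notin U'$, then $y\in Y'$. In row 5, therefore, the neighbour $x$ of $y$ lies in $U'\cup Y'$. In rows 3, 6 and 7 we have $y\in R$, so all neighbours of $y$ lie in $S\cup R\subseteq(U'\cup Y')+x$.

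We claim that the last three columns satisfy
\begin{align}
\ex_t(Y)&\leq\ex_{t'}(Y')+\Delta,\label{eq_a}\\
|S|-|U|&\geq|S'|-|U'|+\Lambda,\label{eq_b}\\
\ex_t(R)&\leq\ex_{t'}(R')+\Delta_0.\label{eq_c}
\end{align}
Inequality~\eqref{eq_b} is immediate. For~\eqref{eq_a}, note that the move of $\sigma$ has weight $0$, $2$ or $1$ when it is a removal, a placement or a slide, respectively. In rows 1, 2, 4 and 5, use the relaxed strategy for $Y'$ unchanged. In rows 3 and 6, precede it by a placement at $y$, which is allowed since $|U|<k$. In row 7, $x$ has no neighbour in $Y'$, so we may precede it by the slide $x\to y$, which is matched by the slide of $\sigma$.

For~\eqref{eq_c}, apply~\eqref{eq_a} to the state $(S',R')$ in place of $(U',Y')$, and use~\eqref{eq_mono}. If $(U',Y')$ falls in row 1, 4 or 7, then $(S',R')$ falls in the same row. If it falls in row 2 or 3, then $(S',R')$ falls in row 2 or 3. If it falls in row 5 or 6, then $(S',R')$ falls in row 6 or 7. This gives the column $\Delta_0$.

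Every row has $\Delta_0+\Delta\leq2\Lambda$. So if $(U',Y')$ is a certificate for $t'$, then $(U,Y)$ is a certificate for $t$.
\end{proof}

\subsection{Monotone strategies derived from relaxed strategies}

We build monotone strategies in a slightly more flexible form. A \emph{scheme} is a finite rooted tree whose nodes $t$ carry states $(S_t,R_t)$ with $|S_t|\leq k$, the root carrying $(\emptyset,V(G))$. At $t$, a vertex is \emph{contaminated} if it is in $R_t$, \emph{occupied} if it is in $S_t$, and \emph{clear} otherwise. Each non-leaf node $t$ is of one of two kinds.
\begin{itemize}
\item A \emph{step} has one child. On passing to the child, at most one vertex $y$ changes from contaminated to occupied, at most one vertex $x$ changes from occupied to clear, and nothing else changes. If both exist, then $xy\in E(G)$. The step counts as a placement, a removal, a slide or no move, accordingly.
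\item A \emph{split} has children with position $S_t$ whose territories partition $R_t$, with empty parts allowed. It counts as a query.
\end{itemize}
Both $R_t$ and $S_t\cup R_t$ can only shrink down the tree. A scheme is \emph{complete} if all its leaves have empty territory. Write $\pi_t$ for the path from the root to $t$. Since $|S_t|=\p(\pi_t)-\rr(\pi_t)$, we have
\begin{equation}\label{eq_weight}
\w(\pi_t)=(\text{number of moves on }\pi_t)+|S_t|.
\end{equation}

\begin{lemma}\label{lem_menger}
For $R\subseteq X\subseteq V(G)$, there are a set $Z$ with $R\subseteq Z\subseteq X$ and $|N(Z)|\leq|N(X)|$, and disjoint paths $P_z$, $z\in N(Z)$, such that $P_z$ goes from $N(R)$ to $z$ and has all its vertices except $z$ in $Z$.
\end{lemma}

\begin{proof}
Choose $Z$ between $R$ and $X$ with $|N(Z)|$ minimum, and let $H=G[N[Z]\setminus R]$. Suppose that $W$ meets every path from $N(R)$ to $N(Z)$ in $H$. Let $Z'$ be the union of $R$ and the components of $H-W$ that meet $N(R)$. Then $R\subseteq Z'\subseteq Z$ and $N(Z')\subseteq W$, so $|W|\geq|N(Z)|$. Menger's theorem in $H$ gives the paths.
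\end{proof}

The next lemma enlarges the territory of one leaf by changing the past, at no expense to any other leaf.

\begin{lemma}\label{lem_reroute}
Let $\ell$ be a leaf of a scheme and let $Z\supseteq R_\ell$. Suppose that there are disjoint paths $P_z$, $z\in N(Z)$, such that $P_z$ goes from $S_\ell$ to $z$ and has all its vertices except $z$ in $Z$. Then the tree can be relabelled to form a scheme in which $\ell$ has territory $Z$, no other leaf gains territory, and each path $\pi_t$ is dominated by its former version.
\end{lemma}

\begin{proof}
Define a partial map $\varphi$ on $V(G)$. It fixes each vertex outside $N[Z]$, sends every vertex of $P_z$ to $z$, and is undefined elsewhere. Put
\[
\tilde S_t=\varphi(S_t),\qquad
\tilde R_t=\begin{cases}(R_t\cup N[Z])\setminus\tilde S_t&\text{if }t\in\pi_\ell,\\ R_t\setminus N[Z]&\text{otherwise.}\end{cases}
\]
Then $|\tilde S_t|\leq|S_t|$, the root keeps its state, $\tilde R_\ell=Z$, and $\tilde R_t\subseteq R_t$ for every other leaf $t$. Vertices outside $N[Z]$ keep their status at every node. Vertices of $Z$ are now contaminated on $\pi_\ell$ and clear off it.

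Consider $z\in N(Z)$. If the path $P_z$ avoids $S_t$, then it lies in $R_t$ or avoids $S_t\cup R_t$. It contains a vertex of $S_\ell$. For $t\in\pi_\ell$ we have $S_\ell\subseteq S_t\cup R_t$. For $t\notin\pi_\ell$ we have $S_\ell\cap R_t=\emptyset$, because $\pi_t$ and $\pi_\ell$ part at a split. The new status of $z$ is therefore as follows.
\begin{enumerate}
\item[(a)] For $t\in\pi_\ell$, it is contaminated if $P_z\subseteq R_t$, and occupied otherwise.
\item[(b)] For $t\notin\pi_\ell$, it is clear if $P_z$ avoids $S_t\cup R_t$, and occupied otherwise.
\end{enumerate}

\emph{The new labels are states.} For $t\in\pi_\ell$, (a) gives $\tilde R_t\subseteq R_t\cup Z$. So the neighbours of $\tilde R_t$ lie in $S_t\cup R_t\cup N[Z]=\tilde S_t\cup\tilde R_t$. For $t\notin\pi_\ell$, a neighbour of $\tilde R_t$ lies in $(S_t\cup R_t)\setminus Z$. It keeps its status if it is outside $N(Z)$, and it is occupied by (b) otherwise.

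\emph{Splits remain splits.} A split and its children have the same new position. Outside $N[Z]$ the partition is unchanged. If the split is on $\pi_\ell$, all contaminated vertices of $N[Z]$ go to the child on $\pi_\ell$. If it is not, there are no such vertices.

\emph{Steps remain steps.} A step $t$ and its child $t'$ are both on $\pi_\ell$ or both off it. By (a) and (b), a vertex of $N(Z)$ can only change from contaminated to occupied in the first case, and from occupied to clear in the second. Moreover,
\[
\tilde S_{t'}\setminus\tilde S_t\subseteq\varphi(S_{t'}\setminus S_t)\qquad\text{and}\qquad\tilde S_t\setminus\tilde S_{t'}\subseteq\varphi(S_t\setminus S_{t'}).
\]
So there is at most one change of each type, and none if the old step made no move. Suppose that both types occur. Then the old step was a slide $x\to y$, and the vertices that change are $\varphi(x)$ and $\varphi(y)$. If $x$ or $y$ were in $Z$, then both would be in $N[Z]$, and both images would be in $N(Z)$. But two vertices of $N(Z)$ cannot undergo changes of different types at one step. Hence $x,y\notin Z$, so $\varphi$ fixes them, and the new step is the same slide.

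Thus no path gains a query, a slide or a move. By~\eqref{eq_weight}, no $\pi_t$ gains weight.
\end{proof}

\begin{lemma}\label{lem_simulate}
For every relaxed strategy $\rho$ from $V(G)$, there is a complete scheme each of whose root-to-leaf paths is dominated by a play of $\rho$.
\end{lemma}

\begin{proof}
We maintain a scheme and assign to each leaf $\ell$ a node $\tau(\ell)$ of $\rho$. We require that the territory of $\tau(\ell)$ contain $R_\ell$, and that the path from the root of $\rho$ to $\tau(\ell)$ dominate $\pi_\ell$. Initially the scheme is a single node, assigned to the root of $\rho$.

Suppose that some $\tau(\ell)$ is not a leaf, and let $X$ be its territory. Apply Lemma~\ref{lem_menger} to $R_\ell\subseteq X$, and then Lemma~\ref{lem_reroute}, noting that $N(R_\ell)\subseteq S_\ell$. The requirements still hold at all leaves, and $\ell$ now has territory $Z\subseteq X$ with $|N(Z)|\leq|N(X)|$. Append removals below $\ell$ until the state is $(N(Z),Z)$. These do not affect domination. Now imitate the action of $\rho$ at $\tau(\ell)$.
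\begin{itemize}
\item For a retreat, or an arrival at a vertex outside $Z$, append nothing.
\item For a placement at $y\in Z$, append a step to $(N(Z)+y,Z-y)$. This is possible since $|N(Z)|\leq|N(X)|<k$.
\item For a slide $x\to y$ with $y\in Z$, we have $x\in N(Z)$, and $x$ has no other neighbour in $Z$. Append a step to $(N(Z)-x+y,Z-y)$.
\item For a query, append a split into the sets $Z\cap C$, where $C$ ranges over the components of $G[X]$.
\end{itemize}
Assign the resulting leaves to the corresponding children of $\tau(\ell)$. The requirements are preserved. Each node of $\rho$ is treated at most once, so eventually every $\tau(\ell)$ is a leaf. The scheme is then complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Lemmas~\ref{lem_relax} and~\ref{lem_simulate} give a complete scheme whose root-to-leaf paths are dominated by plays of $\sigma$. The searchers follow it until the territory is empty. At a node $t$, the territory will be a subset of $R_t$, and the position will consist of $S_t$ and some \emph{spare} searchers on vertices that are clear at $t$.

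At a split they make a query. No edge joins two parts of the split, so the answer lies in one part, and they go to that child. At a step they make the prescribed move, if any, with two exceptions. A removal is not carried out, and the searcher becomes spare instead. If a placement is due while $k$ searchers are on the graph, then one of them is spare, and it is removed first.

The vertex entered by a move is in $R_t$, so it holds no spare searcher. The vertex vacated by a move has no neighbour in $R_t$, except the vertex entered. Hence the strategy is monotone and the description of the territory is maintained. Each play has only the placements, slides and queries of an initial part of a path of the scheme. A removal occurs exactly before each placement after the first $k$, so $\rr=\max\{0,\p-k\}$.
\end{proof}

\subsection{The exact range of prices}\label{sec_threshold}

Let $H$ be the path $v_1v_2\cdots v_8$ with the additional edges $v_3v_5$ and $v_4v_8$. Let $G_0$ consist of four disjoint copies of $H$ and two vertices $x_1,x_2$. In every copy, $x_1$ is adjacent to $v_1$ and $v_2$, and $x_2$ is adjacent to $v_1$ and $v_8$ (see Figure~\ref{fig}).

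\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.9,every node/.style={circle,draw,inner sep=1.5pt}]
\node[fill=gray!30] (x1) at (0,1) {$x_1$};
\node[fill=gray!30] (x2) at (0,-1) {$x_2$};
\node (1) at (1.2,0) {$v_1$};
\node (2) at (2.4,1) {$v_2$};
\node (3) at (3.8,1) {$v_3$};
\node (4) at (4.8,0) {$v_4$};
\node (5) at (5.8,1) {$v_5$};
\node (6) at (7.2,0.6) {$v_6$};
\node (7) at (7.2,-0.6) {$v_7$};
\node (8) at (5.8,-1) {$v_8$};
\draw (1)--(2)--(3)--(4)--(5)--(6)--(7)--(8)--(4);
\draw (3)--(5);
\draw (2)--(x1)--(1)--(x2)--(8);
\end{tikzpicture}
\caption{One of the four copies of $H$ in $G_0$, with the shared vertices $x_1$ and $x_2$.}\label{fig}
\end{figure}

\begin{lemma}\label{lem_example}
On $G_0$, there is a winning strategy of cost $3$ whose plays have three placements, no removal and at most five slides. Every winning strategy of cost at most $3$ without dirty slides has a play with $\p\geq4$ and $\p+\s\geq7$.
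\end{lemma}

\begin{proof}
Place searchers at $x_1$ and $x_2$ and make a query. In the copy revealed, place a searcher at $v_3$ and make another query. If the answer is $\{v_1,v_2\}$, finish with $v_3\to v_2$ and $x_1\to v_1$. Otherwise play $x_2\to v_8$, $x_1\to v_2$ and the dirty slide $v_3\to v_5$. The territory is now $\{v_3,v_4,v_6,v_7\}$. After a third query, finish with $v_2\to v_3$ and $v_8\to v_4$, or with $v_5\to v_6$ and $v_8\to v_7$.

For the second statement, fix a strategy as described. We give a route for the fugitive, which answers each query with the component it is in. A copy of $H$ is \emph{free} if it holds no searcher. There is always a free copy.

The fugitive begins by \emph{waiting} in a free copy. Suppose that a move from $S$ to $S'$ enters this copy. If some $x_i$ is not in $S\cap S'$, the fugitive runs through $x_i$ to a copy that is free after the move, and goes on waiting. A slide cannot prevent this, since $x_i$ has two neighbours in each copy. Otherwise the move is a placement, and $S'=\{x_1,x_2,v_j\}$ with $v_j$ in the fugitive's copy. At least three placements have then been made.

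If $j\leq3$, the fugitive goes to the cycle $C=v_4v_5v_6v_7v_8$. If $j\geq4$, it stays in the connected graph $H-v_j$. Each of the three occupied vertices has at least two neighbours in $H-v_j$, except that $x_2$ has only $v_1$ when $j=8$. So the next move is either a removal, or the slide $x_2\to v_1$ with $j=8$. After a removal the fugitive resumes waiting, either in the same copy or in a free copy reached through the vacated $x_i$. In the case of the slide, it goes to the path $K=v_4v_5v_6v_7$.

Since the strategy is winning, we eventually reach one of two situations, each after at least three placements:
\begin{enumerate}
\item[(A)] at least three arrivals have been made, the fugitive is on $C$, and no searcher is on $C$;
\item[(B)] at least four arrivals have been made, the fugitive is on $K$, and no searcher is on $K$.
\end{enumerate}
From now on the fugitive stays in $C$ or $K$, respectively, and always keeps to a longest subpath that has not been entered since this moment. It takes three more arrivals to capture it on $K$, and four on $C$. So $\p+\s\geq7$.

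Some searcher must enter $K$, and until the first one does, the whole of $K$ lies in the territory. As $N(K)=\{v_3,v_8\}$ and both vertices have two neighbours in $K$, this first entry cannot be a slide, which would be dirty. So $\p\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_price}]
Suppose that $\alpha+\beta\leq2\gamma$. Apply Theorem~\ref{th_main} to a winning strategy of cost $k$. For $0\leq\lambda\leq2\gamma$, the quantity
\[
\lambda\p+\gamma\s=\tfrac\lambda2\,\w+\big(\gamma-\tfrac\lambda2\big)\s
\]
cannot increase on passing to a dominated play. Hence neither can
\[
\max\{\alpha\p+\gamma\s,\ (\alpha+\beta)\p+\gamma\s-\beta k\}.
\]
For a play of the new strategy, this maximum equals $\alpha\p+\beta\rr+\gamma\s$. For a play of the old strategy it is at most $\alpha\p+\beta\rr+\gamma\s$, because $\rr\geq\max\{0,\p-k\}$. This proves the first statement.

Suppose that $\alpha+\beta>2\gamma$. The first strategy of Lemma~\ref{lem_example} has price at most $3\alpha+5\gamma$. Every monotone winning strategy of cost at most $3$ has a play with $\p\geq4$, $2\p+\s\geq11$ and $\rr\geq\p-3$. Its price is therefore at least
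\[
3\alpha+(\alpha+\beta)(\p-3)+\gamma\s>3\alpha+\gamma(2\p+\s-6)\geq3\alpha+5\gamma.\qedhere
\]
\end{proof}

\subsection{Graded tight brambles certify large depth}\label{sec_minmax}

For an admissible set $X$, let $f(X)$ be the least $d$ such that some relaxed strategy from $X$ makes at most $d$ arrivals in every play, or $\infty$ if there is no such strategy. Note that $f(X)\geq1$ when $X\neq\emptyset$.

\begin{lemma}\label{lem_bramble}
The non-empty connected admissible sets, graded by $f$, form a graded tight $k$-bramble.
\end{lemma}

\begin{proof}
Let $B$ be such a set with $f(B)\geq2$, and let $X$ satisfy $|X|\leq k$ and $X\cap B=\{y\}$. Consider the components of $G-X$ that tightly touch $B$. Let $Y$ be their union and $m$ the largest of their grades, with $m=0$ if there are none. Then $Y$ is admissible and contains $B-y$, and a query shows that $f(Y)\leq m$. It suffices to prove that $f(B)\leq m+1$, since then $m\geq1$ and a component of grade $m$ serves as $B'$.

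Suppose that $y$ has a neighbour $x\notin X\cup Y$. The component of $G-X$ containing $x$ does not tightly touch $B$, so $x\notin B$ and $y$ is the only neighbour of $x$ in $B$. From $B$, slide $x\to y$ and retreat to $Y$. If there is no such neighbour, then $N(Y+y)\subseteq X-y$. From $B$, retreat to $Y+y$ and make a placement at $y$. In both cases we reach $Y$ with one arrival.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_minmax}]
$(1\Rightarrow5)$. The searchers occupy the root bag and descend the decomposition. At a node $t$, they occupy $\chi(t)$, and all vertices of the territory have their traces strictly below $t$. At a leaf the territory is therefore empty. Elsewhere they make a query. By (L2), there is a child $t'$ such that the answer lies in the set $D$ of vertices whose traces are in the subtree rooted at $t'$. Again by (L2), $N(D)\subseteq\chi(t)$, and any edge between $D$ and $\chi(t)\setminus\chi(t')$ is marginal at $tt'$. If there is such an edge, it is unique by (L3), and we call it $xy$, with $y\in D\cap\chi(t')$. The searchers on $\chi(t)\setminus\chi(t')$ are removed, except for the one on $x$, which then slides to $y$. The rest of $\chi(t')$ is filled by placements. These moves are monotone, and the number of arrivals in a play is at most the depth.

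$(5\Rightarrow4)$ is trivial.

$(4\Rightarrow3)$. Given a graded tight $k$-bramble, the fugitive starts in a member of largest grade and always stays in a member that holds no searcher. Suppose that a move from $S$ to $S'$ enters its current member $B$, and that $h(B)\geq2$. Then $|S'\cap B|=1$, so some member $B'$ avoids $S'$, tightly touches $B$, and has $h(B')\geq h(B)-1$. Both sets avoid $S\cap S'$. If the move is a slide $x\to y$, then $x\notin B$ and $y\notin B'$, so the edge $xy$ lies inside neither set. As the sets intersect or are joined by two edges, the fugitive can reach $B'$. Hence the number of arrivals needed to capture it is at least the height.

$(3\Rightarrow2)$. By Lemma~\ref{lem_bramble}, every component $C$ of $G$ has $f(C)\leq d$, so $f(V(G))\leq d$. Lemma~\ref{lem_simulate} gives a complete scheme with at most $d$ arrivals on every root-to-leaf path. The nodes at which a vertex $v$ is contaminated form a path from the root. This path ends at a step, and $v$ is occupied at its child $t_v$. Let $F$ be the rooted forest on $V(G)$ in which $u$ is an ancestor of $v$ when $t_u$ is an ancestor of $t_v$. Its height is at most $d$.

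Going down the scheme, label the searchers by $1,\dots,k$, giving each newly placed searcher a label not currently in use. Let $c(v)$ be the label of the searcher on $v$ at $t_v$. Consider an edge $uv$. No split separates its ends while both are contaminated, so we may assume that $t_u$ is a proper ancestor of $t_v$. As $v$ is contaminated until $t_v$, the searcher on $u$ stays there from $t_u$ to the parent of $t_v$. Hence no vertex strictly between $u$ and $v$ in $F$ has colour $c(u)$, and $uv\in E(F^c)$.

$(2\Rightarrow1)$. For $v\in V(F)$, take the nearest ancestor of $v$ of each colour that occurs among its ancestors, and let $\chi(v)$ consist of those that are vertices of $G$. Add a common parent of the roots of $F$, with an empty bag. The width is at most $k$, the depth is at most $d$, and (L1) holds. If $uv\in E(G)$ and $u$ is an ancestor of $v$, then $u$ is in the bag of the parent of $v$, which gives (L2). Each bag arises from that of its parent by adding at most one vertex and deleting at most one, which gives (L3).
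\end{proof}

\begin{corollary}\label{cor_node}
A graph has a tree-decomposition of depth at most $d$ with bags of size at most $k$ if and only if each of its graded $k$-brambles has height at most $d$.
\end{corollary}

\begin{proof}
Without marginal edges, the strategy in $(1\Rightarrow5)$ has no slides. Against it, the argument for $(4\Rightarrow3)$ needs only that $B$ and $B'$ touch.

For the converse, define $f$ using relaxed strategies without slides. The proof of Lemma~\ref{lem_bramble} works with ``touch'' in place of ``tightly touch'', since every neighbour of $y$ then lies in $X\cup Y$. So $f(V(G))\leq d$, and Lemma~\ref{lem_simulate} gives a complete scheme without slides. Each vertex becomes occupied at exactly one step, so the nodes where it is occupied form a subtree. For an edge $uv$ with $t_u$ above $t_v$, both ends are occupied at $t_v$. The positions of the scheme are therefore the bags of the required decomposition.
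\end{proof}

\section{Discussion}

The strategy constructed for Theorem~\ref{th_main} has at most $|V(G)|$ plays, each with at most $|V(G)|$ arrivals. Once repeated queries are omitted, it has polynomial size. Hence deciding whether $k$ searchers can win with $t$ rounds and $q$ queries is in $\mathsf{NP}$, with $k$, $t$ and $q$ all part of the input.

The bound in Theorem~\ref{th_minmax} is on arrivals, which is the measure that matches the depth of a decomposition. When it is dropped, \cite{MPT} shows that obstructions whose members tightly touch pairwise suffice. We have not reproved that fact.

Two questions remain. First, the cheap strategy of Lemma~\ref{lem_example} uses three queries. With fewer queries, and in particular against an invisible fugitive, we know that $\alpha+\beta\leq2\gamma$ is sufficient for monotonicity but not whether it is necessary. Second, when $\alpha+\beta>2\gamma>0$, raising $\gamma$ to $(\alpha+\beta)/2$ in Theorem~\ref{th_price} shows that monotonicity increases the optimal price by a factor of at most $(\alpha+\beta)/(2\gamma)$. We do not know the best possible factor.

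\begin{thebibliography}{99}

\bibitem{ADW}
S.~Abramsky, A.~Dawar, and P.~Wang.
The pebbling comonad in finite model theory.
In \emph{LICS 2017}, pages 1--12, 2017.

\bibitem{AF}
I.~Adler and E.~Fluck.
Monotonicity of the cops and robber game for bounded depth treewidth.
In \emph{MFCS 2024}, LIPIcs 306, pages 6:1--6:18, 2024. arXiv:2402.09139.

\bibitem{AFSS}
I.~Adler, E.~Fluck, T.~Seppelt, and G.~L. Spitzer.
Going deep and going wide: counting logic and homomorphism indistinguishability over graphs of bounded treedepth and treewidth.
\emph{Logical Methods in Computer Science}, 22(2):33:1--33:48, 2026.

\bibitem{BD}
P.~Bellenbaum and R.~Diestel.
Two short proofs concerning tree-decompositions.
\emph{Combinatorics, Probability and Computing}, 11(6):541--547, 2002.

\bibitem{BS}
D.~Bienstock and P.~D. Seymour.
Monotonicity in graph searching.
\emph{Journal of Algorithms}, 12(2):239--245, 1991.

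\bibitem{BBN}
L.~Blin, J.~Burman, and N.~Nisse.
Exclusive graph searching.
\emph{Algorithmica}, 77(3):942--969, 2017.

\bibitem{CdV}
Y.~Colin de Verdi\`ere.
Multiplicities of eigenvalues and tree-width of graphs.
\emph{Journal of Combinatorial Theory, Series B}, 74(2):121--146, 1998.

\bibitem{Der}
D.~Dereniowski.
Maximum vertex occupation time and inert fugitive: recontamination does help.
arXiv:0802.3512, 2008.

\bibitem{FFN}
F.~V. Fomin, P.~Fraigniaud, and N.~Nisse.
Nondeterministic graph searching: from pathwidth to treewidth.
\emph{Algorithmica}, 53(3):358--373, 2009.

\bibitem{GHT}
A.~C. Giannopoulou, P.~Hunter, and D.~M. Thilikos.
LIFO-search: a min-max theorem and a searching game for cycle-rank and tree-depth.
\emph{Discrete Applied Mathematics}, 160(15):2089--2097, 2012.

\bibitem{LaPaugh}
A.~S. LaPaugh.
Recontamination does not help to search a graph.
\emph{Journal of the ACM}, 40(2):224--245, 1993.

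\bibitem{MN}
F.~Mazoit and N.~Nisse.
Monotonicity of non-deterministic graph searching.
\emph{Theoretical Computer Science}, 399(3):169--178, 2008.

\bibitem{MPT}
G.~Mescoff, C.~Paul, and D.~M. Thilikos.
The mixed search game against an agile and visible fugitive is monotone.
arXiv:2204.10691, 2022.

\bibitem{Parsons}
T.~D. Parsons.
Pursuit-evasion in a graph.
In \emph{Theory and Applications of Graphs}, Lecture Notes in Mathematics 642, pages 426--441, 1978.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
\emph{Journal of Combinatorial Theory, Series B}, 58(1):22--33, 1993.

\end{thebibliography}

\end{document}
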